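\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\cD{{\mathcal D}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\fa{\mathfrak{a}}
\def\phi{\varphi}
\def\dd{\,\textup{d}}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\title[Partial boundary data and unitary equivalence]{Partial boundary data and unitary equivalence on unbounded Lipschitz domains: a proof by Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Behrndt and Rohleder proved that the Dirichlet realization of a symmetric elliptic expression on a possibly unbounded Lipschitz domain is determined up to unitary equivalence by the energy-dependent Dirichlet-to-Neumann map on any open piece of the boundary. We give a short proof under the same assumptions. It applies classical unique continuation to a single explicit Fourier series and needs no spectral measure, no semigroup and no auxiliary boundary value problem. Their theorems on mixed and Robin boundary conditions follow as well.
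\end{abstract}

\maketitle

\section{Introduction}

Consider on a Lipschitz domain $\Omega\subset\R^n$, bounded or not, a formally symmetric and uniformly elliptic expression
\begin{equation}\label{eq:L}
 \cL=-\sum_{j,k=1}^n\partial_j a_{jk}\partial_k+\sum_{j=1}^n\big(a_j\partial_j-\partial_j\overline{a_j}\big)+a .
\end{equation}
Denote by $A_{\rm D}$ its Dirichlet realization in $L^2(\Omega)$ and by $M(\lambda)$ the Dirichlet-to-Neumann map, which sends the trace of an $H^1$-solution of $\cL u=\lambda u$ to its conormal derivative. Suppose that $M(\lambda)$ is known on a nonempty open set $\omega\subset\partial\Omega$ for a set of energies $\lambda$ that accumulates in the resolvent set. According to a theorem of J.~Behrndt and J.~Rohleder \cite[Theorem~3.4]{BR20}, these data determine $A_{\rm D}$ up to unitary equivalence. The purpose of this note is to give a simpler proof of that theorem.

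For bounded domains the result goes back to \cite{BR12}, and E.\,M.~Ouhabaz \cite{O18} found a second proof by comparing Robin eigenvalues. Both arguments depend on the discreteness of the spectrum. In general one appeals to a principle from extension theory: a Weyl function determines the operator if the associated solutions span a dense subspace, see \cite{DM91,LT77} and the discussion in \cite{BR15}. The difficulty is to prove this density. In \cite{BR20}, following \cite[Proposition~2.2]{BR16}, a second self-adjoint operator $\widetilde A$ is introduced on a larger Lipschitz domain. Local vanishing is transferred from its resolvent to its spectral measure by Stone's formula, and from there to the semigroup $\exp(-t\widetilde A^{1/2})$. Finally, unique continuation is applied in the variables $(x,t)$. The use of this semigroup is an idea of C.~B\"ar and A.~Strohmaier \cite{BS01}.

We replace this construction by the following observation. Normalize $A_{\rm D}$ to be uniformly positive. For $u\in L^2(\Omega)$ the series
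\begin{equation}\label{eq:idea}
 w(\cdot,t)=\sum_{m\in\Z}e^{imt}(A_{\rm D}+m^2)^{-1}u
\end{equation}
converges in $H^1(\Omega\times(0,2\pi))$ by the energy estimate, and
\begin{equation*}
 (\cL-\partial_t^2)w=u\sum_{m\in\Z}e^{imt}=0\qquad\text{for } 0<t<2\pi,
\end{equation*}
because the last sum is a Dirac comb supported in $2\pi\Z$. If $u$ is orthogonal to the solutions with boundary values supported in $\omega$, then each term of \eqref{eq:idea} has zero Cauchy data on $\omega$. Hence $w=0$, and the term $m=0$ gives $u=0$. The remainder of the proof concerns only the bounded operator $A_{\rm D}^{-1}$. Its moments are the Taylor coefficients of $M$, and matching them yields the isometry and the intertwining relation together.

The scheme of an isometry followed by a density argument is that of \cite{BR12,BR20}, and the idea of using unique continuation in one more variable comes from \cite{BS01,BR16}. Matching moments is the standard way to identify operators with a cyclic subspace. Duality combined with unique continuation is familiar from Runge approximation \cite{L56}. The relation between the energies $-m^2$ and an equation on a cylinder has been used for the Calder\'on problem in \cite{DKLS16,KOP18}. What we add is the use of \eqref{eq:idea} to prove density. As in \cite{BR20}, the only deep ingredient is classical unique continuation for a scalar elliptic equation. No result of \cite{BR12,BR15,BR16,BR20} is used.

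Section~\ref{sec:pre} fixes the setting, and Section~\ref{sec:D} contains the complete proof of the main theorem. In Sections~\ref{sec:mixed} and~\ref{sec:Robin} we recover the other two theorems of \cite{BR20}, the first of them without the Kre\u{\i}n-type resolvent formula employed there.

\section{Preliminaries}\label{sec:pre}

Our assumptions are those of \cite{BR20}. The set $\Omega\subset\R^n$, $n\geq2$, is a connected Lipschitz domain in the sense of \cite[VI.3]{S70}, with nonempty and possibly noncompact boundary. Two standard properties of such domains will be needed. The trace map $u\mapsto u|_{\partial\Omega}$ is bounded from $H^1(\Omega)$ onto $H^{1/2}(\partial\Omega)$ with kernel $H^1_0(\Omega)$, and every ball centered on $\partial\Omega$ meets $\R^n\setminus\overline\Omega$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and $(\cdot,\cdot)_{\partial\Omega}$ for the sesquilinear pairing of $H^{-1/2}(\partial\Omega)$ and $H^{1/2}(\partial\Omega)$, in either order. We fix a nonempty, relatively open set $\omega\subset\partial\Omega$ and put
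\begin{equation*}
 X=\big\{\phi\in H^{1/2}(\partial\Omega):\supp\phi\subset\omega\big\}.
\end{equation*}

The expression \eqref{eq:L} is called \emph{admissible} if $a_{jk}=\overline{a_{kj}}$ and $a_j$ are bounded, complex-valued Lipschitz functions on $\overline\Omega$, the function $a\in L^\infty(\Omega)$ is real, and for some $E>0$
\begin{equation*}
 \sum_{j,k=1}^n a_{jk}(x)\xi_j\xi_k\geq E|\xi|^2,\qquad x\in\overline\Omega,\ \xi\in\R^n .
\end{equation*}
In this case
\begin{equation*}
 \fa[u,v]=\int_\Omega\bigg(\sum_{j,k=1}^n a_{jk}\partial_ku\,\overline{\partial_jv}
 +\sum_{j=1}^n\big(a_j\partial_ju\,\overline v+\overline{a_j}u\,\overline{\partial_jv}\big)+au\overline v\bigg)\dd x
\end{equation*}
is a bounded symmetric form on $H^1(\Omega)$. If $u\in H^1(\Omega)$ and $\cL u\in L^2(\Omega)$, the conormal derivative $\partial_\cL u|_{\partial\Omega}\in H^{-1/2}(\partial\Omega)$ is defined by
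\begin{equation}\label{eq:conormal}
 (\partial_\cL u|_{\partial\Omega},v|_{\partial\Omega})_{\partial\Omega}=\fa[u,v]-(\cL u,v),\qquad v\in H^1(\Omega).
\end{equation}

The matrix $(\Imag a_{jk})$ is antisymmetric and Lipschitz, so it contributes only first order terms to $\cL$. Thus, on $H^1$-functions,
\begin{equation}\label{eq:real}
 \cL=-\sum_{j,k=1}^n\partial_j(\Real a_{jk})\partial_k+\sum_{j=1}^nb_j\partial_j+b
\end{equation}
with bounded functions $b_j,b$. Ellipticity now gives constants $c,C>0$ with
\begin{equation}\label{eq:Garding}
 \fa[v,v]+C\|v\|^2\geq c\|v\|_{H^1(\Omega)}^2,\qquad v\in H^1_0(\Omega).
\end{equation}
The restriction of $\fa$ to $H_0^1(\Omega)$ is therefore closed and semibounded. The self-adjoint operator associated with it is the Dirichlet operator $A_{\rm D}$, which acts as $\cL$ on $\{u\in H^1_0(\Omega):\cL u\in L^2(\Omega)\}$.

We shall use unique continuation in the following classical form, see \cite{AKS62} and \cite[Theorem~17.2.6]{H85}. The solutions in question belong to $H^2_{\rm loc}$ by interior regularity, so they satisfy the differential inequalities considered there.

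\begin{theorem}\label{thm:UCP}
Let $Q\subset\R^d$ be open and connected. Let $(g_{jk})$ be a real, symmetric, pointwise positive definite matrix of Lipschitz functions on $Q$, and let $b_j,b\in L^\infty(Q)$. If $w\in H^1(Q)$ is a distributional solution of
\begin{equation*}
 -\sum_{j,k=1}^d\partial_j(g_{jk}\partial_kw)+\sum_{j=1}^d b_j\partial_jw+bw=0
\end{equation*}
and vanishes on a nonempty open subset of $Q$, then $w=0$.
\end{theorem}

\section{The Dirichlet operator and partial Dirichlet-to-Neumann data}\label{sec:D}

Adding a real constant to $\cL$ leaves the conormal derivative unchanged and merely translates the spectral parameter. By \eqref{eq:Garding} we may therefore assume, in this section and the next, that
\begin{equation}\label{eq:coercive}
 \fa[v,v]\geq c\|v\|^2_{H^1(\Omega)},\qquad v\in H^1_0(\Omega).
\end{equation}
When two expressions are compared, the same constant is added to both. Then $B:=A_{\rm D}^{-1}$ is a bounded, nonnegative, self-adjoint operator in $L^2(\Omega)$ with values in $H_0^1(\Omega)$.

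Given $\phi\in H^{1/2}(\partial\Omega)$, choose $\eta\in H^1(\Omega)$ with trace $\phi$. The Riesz theorem provides $\eta_0\in H^1_0(\Omega)$ with $\fa[\eta_0,v]=\fa[\eta,v]$ for all $v\in H^1_0(\Omega)$. By \eqref{eq:coercive} the function $G\phi:=\eta-\eta_0$ does not depend on the choice of $\eta$, and $G:H^{1/2}(\partial\Omega)\to H^1(\Omega)$ is linear and bounded. Thus $G\phi$ has trace $\phi$, and
\begin{equation}\label{eq:BG}
 \fa[Bf,v]=(f,v),\qquad \fa[v,G\phi]=0,\qquad f\in L^2(\Omega),\ v\in H^1_0(\Omega).
\end{equation}
The first lemma expresses the Dirichlet-to-Neumann map through $B$ and $G$.

\begin{lemma}\label{lem:M}
Let $\lambda\in\rho(A_{\rm D})$ and $\phi,\psi\in H^{1/2}(\partial\Omega)$. Then $u_\lambda=(I-\lambda B)^{-1}G\phi$ is the only solution of $\cL u=\lambda u$ in $H^1(\Omega)$ with trace $\phi$, and $M(\lambda)\phi:=\partial_\cL u_\lambda|_{\partial\Omega}$ satisfies
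\begin{equation}\label{eq:M}
 (M(\lambda)\phi,\psi)_{\partial\Omega}=\fa[G\phi,G\psi]-\lambda\big((I-\lambda B)^{-1}G\phi,G\psi\big).
\end{equation}
This function of $\lambda$ is holomorphic on $\rho(A_{\rm D})$.
\end{lemma}

\begin{proof}
The operator $I-\lambda B$ has the inverse $I+\lambda(A_{\rm D}-\lambda)^{-1}$, which is holomorphic in $\lambda$. From $u_\lambda=G\phi+\lambda Bu_\lambda$ we read off that $u_\lambda$ lies in $H^1(\Omega)$, has trace $\phi$ and solves the equation. Two such solutions differ by an element of $\ker(A_{\rm D}-\lambda)=\{0\}$. Moreover, $\fa[u_\lambda,G\psi]=\fa[G\phi,G\psi]$ by \eqref{eq:BG}, so \eqref{eq:M} is \eqref{eq:conormal} with $v=G\psi$.
\end{proof}

The second lemma is the Fourier series argument.

\begin{lemma}\label{lem:Fourier}
Let $\cL$ be admissible, $u\in L^2(\Omega)$ and $c>0$. Suppose that for each $m\in\Z$ there is $v_m\in H^1(\Omega)$ whose trace vanishes on $\omega$ and which satisfies
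\begin{gather}
 \fa[v_m,\eta]+m^2(v_m,\eta)=(u,\eta)\quad\text{for all }\eta\in H^1(\Omega)\text{ with }\eta|_{\partial\Omega}\in X,\label{eq:weak}\\
 c\|v_m\|_{H^1(\Omega)}^2+m^2\|v_m\|^2\leq|(u,v_m)|.\label{eq:energy}
\end{gather}
Then $u=0$.
\end{lemma}

\begin{proof}
Extend $a_{jk}=\overline{a_{kj}}$ and $a_j$ to Lipschitz functions on $\R^n$, and extend $a$, $u$ and $v_m$ by zero. Take an open ball $\cO$ centered at a point of $\omega$, so small that $\cO\cap\partial\Omega\subset\omega$ and $(\Real a_{jk})$ is positive definite on $\cO$. The set $\Omega'=\Omega\cup\cO$ is open and connected; no regularity of its boundary is needed. Every $\eta\in C_0^\infty(\Omega')$ satisfies $\eta|_{\partial\Omega}\in X$, and hence $(\eta v_m)|_\Omega\in H^1_0(\Omega)$. It follows that $v_m\in H^1(\Omega')$, with unchanged norm, and \eqref{eq:weak} gives
\begin{equation}\label{eq:across}
 (\cL+m^2)v_m=u\quad\text{in }\Omega'
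\end{equation}
in the sense of distributions.

On $Q=\Omega'\times(0,2\pi)$ put
\begin{equation*}
 w(x,t)=\sum_{m\in\Z}v_m(x)e^{imt}.
\end{equation*}
The terms are mutually orthogonal in $H^1(Q)$, and their squared norms are
\begin{equation*}
 2\pi\big(\|v_m\|^2_{H^1(\Omega)}+m^2\|v_m\|^2\big).
\end{equation*}
For $m\neq0$ the estimate \eqref{eq:energy} implies $\|v_m\|\leq m^{-2}\|u\|$, so its right-hand side is at most $m^{-2}\|u\|^2$. Hence the series converges in $H^1(Q)$, and $\cL-\partial_t^2$ may be applied term by term. Let $\Phi\in C_0^\infty(Q)$ and $h(t)=\int_\Omega u(x)\overline{\Phi(x,t)}\dd x$. Then $h$ is smooth and vanishes near $0$ and $2\pi$. By \eqref{eq:across} and Fourier inversion,
\begin{equation*}
 \big\langle(\cL-\partial_t^2)w,\overline\Phi\big\rangle=\sum_{m\in\Z}\int_0^{2\pi}h(t)e^{imt}\dd t=2\pi h(0)=0 .
\end{equation*}
Thus $(\cL-\partial_t^2)w=0$ in $Q$, and $w$ vanishes on the nonempty open set $(\cO\setminus\overline\Omega)\times(0,2\pi)$. Since $\cL$ has the form \eqref{eq:real} on $\Omega'$, Theorem~\ref{thm:UCP} yields $w=0$. By orthogonality $v_0=0$, and so $u=\cL v_0=0$.
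\end{proof}

We can now prove the main theorem, which is \cite[Theorem~3.4]{BR20}. Objects belonging to the expression $\cL_\ell$ carry the index $\ell$.

\begin{theorem}\label{thm:main}
Let $\cL_1,\cL_2$ be admissible expressions on $\Omega$, and let $\cD$ be a subset of $\rho(A_{{\rm D},1})\cap\rho(A_{{\rm D},2})$ which accumulates at a point of this intersection. If
\begin{equation}\label{eq:data}
 (M_1(\lambda)\phi,\phi)_{\partial\Omega}=(M_2(\lambda)\phi,\phi)_{\partial\Omega},\qquad\lambda\in\cD,\ \phi\in X,
\end{equation}
then $A_{{\rm D},2}=UA_{{\rm D},1}U^*$ for some unitary operator $U$ in $L^2(\Omega)$.
\end{theorem}

\begin{proof}
We construct $U$ between the spaces
\begin{equation*}
 Y_\ell=\spann\big\{B_\ell^pG_\ell\phi:\phi\in X,\ p=0,1,2,\dots\big\},\qquad\ell=1,2,
\end{equation*}
and then show that they are dense.

{\bf Step 1.} Both spectra lie in $[c,\infty)$, so the open set $\rho(A_{{\rm D},1})\cap\rho(A_{{\rm D},2})$ is connected and contains $0$. Let $\phi,\psi\in X$. By \eqref{eq:data}, polarization and the identity theorem, the two functions $(M_\ell(\lambda)\phi,\psi)_{\partial\Omega}$ agree on this set. For small $|\lambda|$ formula \eqref{eq:M} reads
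\begin{equation}\label{eq:Taylor}
 (M_\ell(\lambda)\phi,\psi)_{\partial\Omega}=\fa_\ell[G_\ell\phi,G_\ell\psi]-\sum_{p=0}^\infty\lambda^{p+1}(B_\ell^pG_\ell\phi,G_\ell\psi).
\end{equation}
The coefficients of this series are therefore independent of $\ell$, and so is
\begin{equation*}
 \Big\|\sum_pB_\ell^pG_\ell\phi_p\Big\|^2=\sum_{p,q}(B_\ell^{p+q}G_\ell\phi_p,G_\ell\phi_q)
\end{equation*}
for any finite family of $\phi_p\in X$. Consequently
\begin{equation*}
 U\sum_pB_1^pG_1\phi_p:=\sum_pB_2^pG_2\phi_p
\end{equation*}
is a well-defined linear isometry of $Y_1$ onto $Y_2$, and $UB_1=B_2U$ on $Y_1$.

{\bf Step 2.} We fix $\ell$ and drop it from the notation. If $f\in Y^\perp$ and $\eta\in H^1(\Omega)$ has trace $\phi\in X$, then $\eta-G\phi\in H_0^1(\Omega)$, and \eqref{eq:BG} gives
\begin{equation}\label{eq:dual}
 \fa[Bf,\eta]=\fa[Bf,\eta-G\phi]=(f,\eta-G\phi)=(f,\eta).
\end{equation}
Now let $u\in Y^\perp$. As $B$ is self-adjoint and leaves $Y$ invariant, it restricts to a bounded nonnegative operator in $Y^\perp$. Hence for every $m\in\Z$ there is $f_m\in Y^\perp$ with
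\begin{equation*}
 f_m+m^2Bf_m=u .
\end{equation*}
By \eqref{eq:dual} the functions $v_m=Bf_m\in H^1_0(\Omega)$ satisfy \eqref{eq:weak}. Taking $\eta=v_m$ there and using \eqref{eq:coercive}, we get \eqref{eq:energy}. Lemma~\ref{lem:Fourier} shows that $u=0$.

Thus $Y_1$ and $Y_2$ are dense, and $U$ extends to a unitary operator in $L^2(\Omega)$ with $B_2=UB_1U^*$. Taking inverses finishes the proof.
\end{proof}

\section{Mixed Dirichlet--Robin operators and partial Dirichlet-to-Neumann data}\label{sec:mixed}

In this section we deduce \cite[Theorem~4.1]{BR20} from the fact that $U$ preserves both energies and traces. Let $\overline X$ be the closure of $X$ in $H^{1/2}(\partial\Omega)$ and set
\begin{equation*}
 V=\big\{u\in H^1(\Omega):u|_{\partial\Omega}\in\overline X\big\}.
\end{equation*}
For $\theta\in L^\infty(\partial\Omega)$ we write
\begin{equation}\label{eq:atheta}
 \fa_\theta[u,v]=\fa[u,v]+(\theta u|_{\partial\Omega},v|_{\partial\Omega})_{\partial\Omega}.
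\end{equation}
Let $A_{\theta,\omega}$ be the operator associated with $\fa_\theta$ on $V$. That is, $A_{\theta,\omega}u=f$ means that $u\in V$, $f\in L^2(\Omega)$ and $\fa_\theta[u,v]=(f,v)$ for all $v\in V$. By \eqref{eq:conormal} this is the realization of $\cL$ with the conditions $u|_{\partial\Omega}\in\overline X$ and $\partial_\cL u+\theta u=0$ on $\omega$.

\begin{theorem}
Under the assumptions of Theorem~\ref{thm:main}, the operator $U$ constructed above satisfies $A_{\theta,\omega,2}=UA_{\theta,\omega,1}U^*$ for every complex-valued $\theta\in L^\infty(\partial\Omega)$ that vanishes outside $\omega$.
\end{theorem}

\begin{proof}
It suffices to show that $U$ maps $V$ onto itself and that
\begin{equation}\label{eq:forms}
 (Uu)|_{\partial\Omega}=u|_{\partial\Omega},\qquad\fa_2[Uu,Uv]=\fa_1[u,v],\qquad u,v\in V.
\end{equation}
By \eqref{eq:BG} the direct sum $V=H_0^1(\Omega)\dotplus G_\ell\overline X$ is $\fa_\ell$-orthogonal, so the summands can be treated separately.

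Theorem~\ref{thm:main} shows that $U$ maps $\dom A_{{\rm D},1}$ onto $\dom A_{{\rm D},2}$ and that \eqref{eq:forms} holds on $\dom A_{{\rm D},1}$. These domains are dense in $H^1_0(\Omega)$. By \eqref{eq:coercive}, $U$ therefore maps $H^1_0(\Omega)$ onto itself, and \eqref{eq:forms} holds on this space.

For $\phi,\psi\in X$ we have $UG_1\phi=G_2\phi$ by construction, and the constant term of \eqref{eq:Taylor} gives $\fa_1[G_1\phi,G_1\psi]=\fa_2[G_2\phi,G_2\psi]$. Both identities extend to $\overline X$ by continuity. Hence $U$ maps $G_1\overline X$ onto $G_2\overline X$, and \eqref{eq:forms} holds on $G_1\overline X$ as well.
\end{proof}

\section{Self-adjoint Robin operators and partial Robin-to-Dirichlet data}\label{sec:Robin}

Finally we treat \cite[Theorem~5.4]{BR20}. Let $\theta\in L^\infty(\partial\Omega)$ be real. As in \cite[Section~5]{BR20}, the form \eqref{eq:atheta} with domain $H^1(\Omega)$ is taken to be closed and semibounded, and the Robin operator $A_\theta$ is the self-adjoint operator associated with it. (The form has these properties whenever $(a_{jk})$ is uniformly positive definite on $\C^n$, in particular if the $a_{jk}$ are real.) After adding a constant to $\cL$, the form $\fa_\theta$ is a complete inner product on $H^1(\Omega)$. By the open mapping theorem it is equivalent to the usual one.

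In this section we put $B=A_\theta^{-1}$ and define $G:H^{-1/2}(\partial\Omega)\to H^1(\Omega)$ by the Riesz theorem, so that
\begin{equation}\label{eq:BGRobin}
 \fa_\theta[Bf,v]=(f,v),\qquad\fa_\theta[G\phi,v]=(\phi,v|_{\partial\Omega})_{\partial\Omega},\qquad v\in H^1(\Omega).
\end{equation}
For $\lambda\in\rho(A_\theta)$ the function $u_\lambda=(I-\lambda B)^{-1}G\phi$ again satisfies $u_\lambda=G\phi+\lambda Bu_\lambda$. It is thus the unique $H^1$-solution of $\cL u=\lambda u$ with $\partial_\cL u|_{\partial\Omega}+\theta u|_{\partial\Omega}=\phi$. The Robin-to-Dirichlet map is $M_\theta(\lambda)\phi:=u_\lambda|_{\partial\Omega}$, and \eqref{eq:BGRobin} gives
\begin{equation}\label{eq:MRobin}
 (M_\theta(\lambda)\phi,\psi)_{\partial\Omega}=\fa_\theta[u_\lambda,G\psi]
 =\fa_\theta[G\phi,G\psi]+\lambda\big((I-\lambda B)^{-1}G\phi,G\psi\big).
\end{equation}
Let $X_-=\{\phi\in H^{-1/2}(\partial\Omega):\supp\phi\subset\omega\}$.

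\begin{theorem}
For $\ell=1,2$ let $A_{\theta_\ell}$ be the self-adjoint Robin operator of an admissible expression $\cL_\ell$ and a real function $\theta_\ell\in L^\infty(\partial\Omega)$. Let $\cD$ be a subset of $\rho(A_{\theta_1})\cap\rho(A_{\theta_2})$ which accumulates at a point of this intersection. If
\begin{equation*}
 (M_{\theta_1}(\lambda)\phi,\phi)_{\partial\Omega}=(M_{\theta_2}(\lambda)\phi,\phi)_{\partial\Omega},\qquad\lambda\in\cD,\ \phi\in X_-,
\end{equation*}
then $A_{\theta_1}$ and $A_{\theta_2}$ are unitarily equivalent.
\end{theorem}

\begin{proof}
Define $Y_\ell$ as before, with $X_-$ in place of $X$. Step~1 of the proof of Theorem~\ref{thm:main}, with \eqref{eq:MRobin} in place of \eqref{eq:M}, produces an isometry of $Y_1$ onto $Y_2$ which intertwines $B_1$ and $B_2$. It remains to prove density, and we drop the index $\ell$.

Given $u\in Y^\perp$, choose $f_m\in Y^\perp$ with $f_m+m^2Bf_m=u$ as in Step~2, and set $v_m=Bf_m$. For $\phi\in X_-$ we obtain from \eqref{eq:BGRobin}
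\begin{equation*}
 (\phi,v_m|_{\partial\Omega})_{\partial\Omega}=\fa_\theta[G\phi,Bf_m]=(G\phi,f_m)=0 .
\end{equation*}
Since $X_-$ contains all functions in $L^2(\partial\Omega)$ with compact support in $\omega$, the trace of $v_m$ vanishes on $\omega$. Furthermore,
\begin{equation*}
 \fa_\theta[v_m,\eta]+m^2(v_m,\eta)=(u,\eta),\qquad\eta\in H^1(\Omega).
\end{equation*}
If $\eta|_{\partial\Omega}\in X$, the boundary term in $\fa_\theta[v_m,\eta]$ is zero, which gives \eqref{eq:weak}. The choice $\eta=v_m$ gives \eqref{eq:energy}. Hence $u=0$ by Lemma~\ref{lem:Fourier}.
\end{proof}

\end{document}
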